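\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Gc}{\mathcal G_\gamma}
\newcommand{\Hg}{H_\gamma}
\newcommand{\g}{\gamma}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\innp}[2]{\left\langle #1,#2\right\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\sign}{sign}

\begin{document}

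\title[The Gross-Pitaevskii equation with a Dirac potential]
{Short proofs of well-posedness and stability for the Gross-Pitaevskii equation with a Dirac potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Ianni, Le Coz and Royer that the Gross-Pitaevskii equation on the line with a Dirac potential is globally well-posed in the energy space. One application of the resolvent to the initial datum produces a time-independent background, around which the problem becomes an ordinary differential equation in $H^1(\R)$. We use no formula for the propagator, no evolution of non-decaying functions and no approximation by regular solutions. We then obtain their stability and instability theorem by two direct computations. These also give a Lipschitz stability bound for data of any size and an exact equation for the unstable eigenvalue of the kink.
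\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the equation
\begin{equation}\label{eq:gp}
iu_t+u_{xx}-\g\delta u+(1-|u|^2)u=0
\end{equation}
for a function $u:\R\times\R\to\C$ such that
\begin{equation}\label{eq:boundary}
\lim_{|x|\to+\infty}|u(t,x)|=1.
\end{equation}
The coupling constant $\g$ is real and $\delta$ is the unit mass at the origin. The equation describes a condensate of unit density which meets a point impurity.

For $\g=0$, the Cauchy theory under the condition \eqref{eq:boundary} is due to Zhidkov \cite{Zh01}, G\'erard \cite{Ge06,Ge08} and Gallo \cite{Ga08}. Stationary flows past an impurity were studied by Hakim \cite{Ha97} and Mari\c{s} \cite{Ma03}. The dynamics of \eqref{eq:gp} was analysed by Ianni, Le Coz and Royer \cite{ILR}, who proved global well-posedness and used it to study the stability of the stationary states. Our purpose is to give simpler proofs of both theorems of \cite{ILR}, in full and without using any result of that paper. Moving impurities are the subject of the later works \cite{AC,CV}. We have not had access to their proofs, so the comparisons below are with \cite{ILR}.

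We keep the framework of \cite{ILR}. The energy
\[
E_\g(u)=\frac12\nr{u'}_{L^2}^2+\frac\g2|u(0)|^2+\frac14\int_\R(1-|u|^2)^2\,dx
\]
is finite on
\[
\Ec=\{u\in H^1_{\mathrm{loc}}(\R)\,:\,u'\in L^2(\R),\ 1-|u|^2\in L^2(\R)\},
\]
and this set carries the two distances
\begin{align*}
d_0(u,v)&=\nr{u'-v'}_{L^2}+|u(0)-v(0)|+\nr{|u|^2-|v|^2}_{L^2},\\
d_\infty(u,v)&=\nr{u'-v'}_{L^2}+\nr{u-v}_{L^\infty}+\nr{|u|^2-|v|^2}_{L^2}.
\end{align*}
For $R>0$ we put $\Ec_R=\{u\in\Ec:E_0(u)\leq R^2\}$. With
\[
\Hg u=-u''+\g u(0)\delta,\qquad F(u)=(1-|u|^2)u,
\]
equation \eqref{eq:gp} reads $iu_t=\Hg u-F(u)$.

\subsection{The Cauchy Problem}

The main theorem is \cite[Theorem 1.1]{ILR}. Solutions are taken in the same weak sense as there, see Definition \ref{def:sol}.

\begin{theorem}[The Cauchy Problem]\label{th:cauchy}
Let $\g\in\R$. Every $u_0\in\Ec$ is the initial value of exactly one solution $u\in C(\R,(\Ec,d_\infty))$ of \eqref{eq:gp}. These solutions have the following properties.
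\begin{enumerate}[(i)]
\item \emph{Energy conservation:} $E_\g(u(t))=E_\g(u_0)$ for every $t\in\R$.
\item \emph{Lipschitz dependence:} given $R,T>0$, there is $C>0$ such that any two solutions with data $u_0,\tilde u_0\in\Ec_R$ obey
\[
\sup_{|t|\leq T}d_\infty\big(u(t),\tilde u(t)\big)\leq C\,d_\infty(u_0,\tilde u_0).
\]
\end{enumerate}
\end{theorem}

In \cite{ILR} the solution is constructed as a perturbation of $e^{-it\Hg}u_0$. Since $u_0\notin L^2(\R)$, this expression must first be defined and estimated. That is done by computing the kernel of the propagator, splitting it and deforming a contour when $\g<0$, and bounding several oscillatory integrals. Conservation of energy then requires a space of more regular data, a density lemma, and a second linear and nonlinear theory in that space.

All these steps can be omitted if we perturb instead around the fixed function
\begin{equation}\label{eq:idea}
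\phi=u_0-w_0,\qquad w_0=(\Hg+\omega)^{-1}\Hg u_0,\qquad \omega=1+\g^2.
\end{equation}
Although $u_0$ does not decay, $\Hg u_0$ lies in $H^{-1}(\R)$. Hence $w_0\in H^1(\R)$, and
\[
\Hg\phi=\omega w_0\in H^1(\R).
\]
The difference $w=u-\phi$ therefore solves $iw_t=\Hg w+G(w)$, where $G$ is a locally Lipschitz map of $H^1(\R)$ into itself. The propagator is needed only on its form domain $H^1(\R)$, where the spectral theorem describes it. Because $G$ takes values in $H^1(\R)$, the energy can be differentiated along the solution itself. Because \eqref{eq:idea} is linear in $u_0$, assertion (ii) follows from Gr\"onwall's lemma. The sign of $\g$ plays no role.

The closest earlier argument is that of Gallo \cite{Ga08}, who solves the equation without potential in $\phi+H^1$ for a regular background $\phi$ and, in dimension one, obtains energy conservation without approximation. A mollified background is not enough here, since it leaves the singular source $\g\phi(0)\delta$. Formula \eqref{eq:idea}, which is a Yosida regularization of a non-decaying function, removes that source. Working in the form domain is standard for decaying data, see \cite[Section 3.7]{Ca03} and \cite{FOO}. Deriving conservation laws from the integral equation is an idea of Ozawa \cite{Oz06}, applied to non-vanishing data by Miyazaki \cite{Mi14}. Our contribution is to observe that \eqref{eq:idea} makes these classical tools sufficient for the whole of Theorem \ref{th:cauchy}.

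\subsection{The Black Solitons}

Let $\g\neq0$ and $c_\g=\frac1{\sqrt2}\sinh^{-1}(-2\sqrt2/\g)$. We consider the kink $\kappa(x)=\tanh(x/\sqrt2)$ and the positive function
\[
\beta(x)=
\begin{cases}
\tanh\big((|x|+|c_\g|)/\sqrt2\big)&\text{if }\g>0,\\
\coth\big((|x|+|c_\g|)/\sqrt2\big)&\text{if }\g<0.
\end{cases}
\]
Both are stationary solutions of \eqref{eq:gp}. In \cite{ILR}, $\beta$ is called $b_\g$ in the first case and $\tilde b_\g$ in the second. We write $\Gc=\{e^{i\theta}\beta:\theta\in\R\}$. The next statement is a quantitative form of \cite[Proposition 1.2]{ILR}.

\begin{proposition}[Variational Characterization]\label{prop:min}
Let $\g\neq0$. There is $C>0$ such that, for all $u\in\Ec$,
\begin{equation}\label{eq:two-sided}
C^{-1}d_0(u,\Gc)^2\leq E_\g(u)-E_\g(\beta)\leq C\,d_0(u,\Gc)^2.
\end{equation}
In particular $\Gc$ is the set of minimizers of $E_\g$ on $\Ec$, and $d_0(u_n,\Gc)\to0$ for every minimizing sequence $(u_n)$.
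\end{proposition}

The linearization of \eqref{eq:gp} at $\kappa$ is $\eta_t+L\eta=0$, where $L$ is the $\R$-linear operator
\begin{equation}\label{eq:L}
L\eta=i\big(\Hg\eta-(1-\kappa^2)\eta+2\kappa^2\Re\eta\big)
\end{equation}
with domain
\[
D(\Hg)=\{\eta\in H^1(\R)\cap H^2(\R\setminus\{0\})\,:\,\eta'(0^+)-\eta'(0^-)=\g\eta(0)\}.
\]
A negative eigenvalue of $L$ gives an exponentially growing solution, so it makes $\kappa$ linearly unstable. The following theorem contains \cite[Theorem 1.3]{ILR}.

\begin{theorem}[Stability/Instability]\label{th:stab}
\leavevmode
\begin{enumerate}[(i)]
\item If $\g\neq0$, then $\Gc$ is stable. More precisely, there is $C>0$ such that for every $u_0\in\Ec$
\[
\sup_{t\in\R}d_0(u(t),\Gc)\leq C\,d_0(u_0,\Gc).
\]
\item If $\g>0$, then $\kappa$ is linearly unstable. More precisely, the equation
\begin{equation}\label{eq:alpha}
4\alpha=\arctan\frac{2\sqrt2\cos\alpha}{\g}-\arctan\frac{2\sqrt2\sin\alpha}{\g}
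\end{equation}
has a unique root $\alpha\in(0,\pi/4)$, and $-\sin2\alpha$ is an eigenvalue of $L$.
\end{enumerate}
\end{theorem}

In \cite{ILR}, stability rests on a compactness argument, a classification of all stationary states and a comparison of their energies. We replace these three steps by the energy splitting of Lassoued and Mironescu \cite{LM99}. The classification is not needed and we do not reprove it.

Instability is obtained in \cite{ILR} from analytic perturbation theory and the spectral analysis of an auxiliary fourth order operator. We write down the eigenfunction instead. It is built from the solutions of the linearized equation without potential, which are known from inverse scattering \cite{CCH}. Such modes have been matched across a point barrier in the physics literature on the scattering of excitations, see \cite{Ko01}. For weak potentials, instability of the kink was studied by Pelinovsky and Kevrekidis \cite{PK08} in the smooth case, and through a formal expansion by Takahashi, Nakamura and Yamanaka \cite{TNY} in the Dirac case.

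Sections \ref{sec:spaces} and \ref{sec:linear} contain the facts we need on $\Ec$ and on $\Hg$. Theorem \ref{th:cauchy} is proved in Section \ref{sec:cauchy}, Proposition \ref{prop:min} in Section \ref{sec:variational}, and Theorem \ref{th:stab} in Section \ref{sec:stability}.

\begin{notation}
Function spaces are over $\R$ unless stated otherwise. The pairing $\innp fg=\Re\int_\R f\bar g\,dx$ is extended to $H^{-1}\times H^1$. The Zhidkov space is
\[
X=\{u\in L^\infty:u'\in L^2\},\qquad \nr u_X=\nr u_{L^\infty}+\nr{u'}_{L^2}.
\]
For $u,v\in X$ we set $q(u,v)=\innp{u'}{v'}+\g\Re\big(u(0)\overline{v(0)}\big)$. Thus $\Hg$ is a bounded $\C$-linear map from $X$ to $H^{-1}$, and $\innp{\Hg u}{w}=q(u,w)$ for $w\in H^1$. Constants may depend on $\g$ and change from line to line.
\end{notation}

\section{Functional Spaces}\label{sec:spaces}

The two lemmas of this section are elementary and known in substance, compare \cite{Ge08} and \cite[Section 2.1]{ILR}. The first uses the Modica-Mortola inequality \cite{MM77}.

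\begin{lemma}[Pointwise Bound]\label{lem:point}
Every $u\in\Ec$ satisfies $|u(x)|\to1$ as $|x|\to+\infty$, and
\begin{equation}\label{eq:point}
\frac{\sqrt2}3\big(|u(x)|-1\big)^2\big(|u(x)|+2\big)\leq E_0(u)\qquad\text{for all }x\in\R.
\end{equation}
Consequently $\Ec_R$ is bounded in $X$, and
\begin{equation}\label{eq:compare}
|E_\g(u)-E_0(u)|\leq\tfrac12E_0(u)+C.
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho=|u|$. As $|\rho-1|\leq|\rho^2-1|$ and $|\rho'|\leq|u'|$, we have $\rho-1\in H^1$, so $\rho\to1$ at infinity. The function $W(r)=(r-1)^2(r+2)/(3\sqrt2)$ vanishes at $1$ and has derivative $(r^2-1)/\sqrt2$. Integrating $W(\rho)'$ on both sides of $x$ gives
\[
2W(\rho(x))\leq\int_\R|u'|\,\frac{\big|1-|u|^2\big|}{\sqrt2}\leq E_0(u),
\]
which is \eqref{eq:point}. Since $W$ grows cubically, $\frac{|\g|}2r^2\leq W(r)+C$ for $r\geq0$, and \eqref{eq:compare} follows.
\end{proof}

\begin{lemma}[Nonlinear Estimates]\label{lem:nonlin}
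Let $R>0$.
\begin{enumerate}[(i)]
\item If $u,\tilde u\in\Ec_R$ and $\nr w_{H^1},\nr{\tilde w}_{H^1}\leq R$, then $u+w\in\Ec_{C_R}$ and
\[
d_\infty(u+w,\tilde u+\tilde w)\leq C_R\big(d_\infty(u,\tilde u)+\nr{w-\tilde w}_{H^1}\big).
\]
\item The maps $u\mapsto1-|u|^2$ and $F$ are bounded and Lipschitz from $(\Ec_R,d_\infty)$ to $H^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $H^1\hookrightarrow X$ and $d_\infty(u,\tilde u)=\nr{u-\tilde u}_X+\nr{|u|^2-|\tilde u|^2}_{L^2}$. By the Leibniz rule, multiplication is a bounded bilinear map $X\times H^1\to H^1$, so it is bounded and Lipschitz on bounded sets. As $\Ec_R$ is bounded in $X$, (i) follows from
\[
|u+w|^2=|u|^2+\Re\big((2u+w)\bar w\big).
\]
The claim on $1-|u|^2$ follows from the definition of $d_\infty$ and from $(1-|u|^2)'=-2\Re(\bar uu')$. Multiplying by $u$ gives the claim on $F$.
\end{proof}

\section{The Linear Evolution}\label{sec:linear}

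We use two textbook results. First, a densely defined, closed Hermitian form which is bounded below by $1$ can be written $\Vert A^{1/2}\cdot\Vert^2$, with domain $D(A^{1/2})$, for a self-adjoint operator $A\geq1$ \cite[Chapter VI, \S2]{Kato}. Second, a self-adjoint operator is unitarily equivalent to multiplication by a real function on some space $L^2(m)$ \cite[Theorem VIII.4]{RS}.

For an interval $I$ we write $Y(I)=C(I,H^1)\cap C^1(I,H^{-1})$.

\begin{lemma}[The Group on the Form Domain]\label{lem:linear}
Let $\omega=1+\g^2$.
\begin{enumerate}[(i)]
\item $\Hg+\omega$ is an isomorphism from $H^1$ onto $H^{-1}$.
\item $U(t)=e^{-it\Hg}$ is a strongly continuous, uniformly bounded group on $H^1$ and on $H^{-1}$. It preserves the form $q$ on $H^1$.
\item If $w\in Y(I)$, then $t\mapsto U(\pm t)w(t)$ belongs to $Y(I)$, and
\[
\partial_t\big(U(-t)w\big)=U(-t)(w_t+i\Hg w).
\]
\end{enumerate}
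\end{lemma}

\begin{proof}
For $w\in H^1$ we have
\[
|\g|\,|w(0)|^2\leq|\g|\nr w_{L^2}\nr{w'}_{L^2}\leq\tfrac12\nr{w'}_{L^2}^2+\tfrac{\g^2}2\nr w_{L^2}^2.
\]
Hence the form $q(w,w)+\omega\nr w_{L^2}^2$ is equivalent to $\nr w_{H^1}^2$. It is therefore closed, and it is bounded below by $1$. By the results just recalled, we may identify $L^2$ with $L^2(m)$ in such a way that $\Hg$ is multiplication by a real function $h$ with $h+\omega\geq1$, and $H^1=L^2((h+\omega)m)$ with equivalent norms. By duality $H^{-1}=L^2((h+\omega)^{-1}m)$.

In this picture (i) is evident, and $U(t)$ is multiplication by $e^{-ith}$. Dominated convergence gives (ii). Since $|e^{-ith}-1|\leq|th|$, it also shows that for fixed $f\in H^1$ the map $t\mapsto U(t)f$ has derivative $-iU(t)\Hg f$ in $H^{-1}$. To obtain (iii), divide
\[
U(-s)w(s)-U(-t)w(t)=U(-s)\big(w(s)-w(t)\big)+\big(U(-s)-U(-t)\big)w(t)
\]
by $s-t$ and let $s\to t$. The same computation applies to $U(t)w(t)$.
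\end{proof}

\begin{lemma}[The Background]\label{lem:background}
For $u_0\in X$, let $w_0=(\Hg+\omega)^{-1}\Hg u_0$ and $\phi=u_0-w_0$. The map $u_0\mapsto w_0$ is linear and bounded from $X$ to $H^1$, and $\Hg\phi=\omega w_0$.
\end{lemma}

\begin{proof}
The maps $\Hg:X\to H^{-1}$ and $(\Hg+\omega)^{-1}:H^{-1}\to H^1$ are bounded, and $\Hg w_0+\omega w_0=\Hg u_0$.
\end{proof}

\section{The Cauchy Problem}\label{sec:cauchy}

We now prove Theorem \ref{th:cauchy}, with the notion of solution of \cite[Definition 4.1]{ILR}.

\begin{definition}[Solution of \eqref{eq:gp}]\label{def:sol}
Let $I$ be an open interval containing $0$. A solution on $I$ with datum $u_0\in\Ec$ is a map $u\in C(I,(\Ec,d_\infty))$ such that $u(0)=u_0$ and, for each Schwartz function $v$,
\[
i\frac d{dt}\int_\R u\bar v\,dx=\int_\R u_x\bar v'\,dx+\g u(t,0)\overline{v(0)}-\int_\R F(u)\bar v\,dx\qquad\text{in }\mathcal D'(I).
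\]
\end{definition}

\subsection{Local Well-Posedness in the Energy Space}

Fix $u_0\in\Ec$, take $w_0$ and $\phi$ from Lemma \ref{lem:background}, and set
\[
G(w)=\omega w_0-F(\phi+w),\qquad w\in H^1.
\]
Since $\phi+w=u_0+(w-w_0)$, Lemma \ref{lem:nonlin} shows that $G:H^1\to H^1$ is bounded and Lipschitz on bounded sets.

\begin{proposition}[Reduction to a Differential Equation]\label{prop:ode}
A map $u$ is a solution on $I$ with datum $u_0$ if and only if $u(t)=\phi+U(t)z(t)$, where $z\in C^1(I,H^1)$ solves
\begin{equation}\label{eq:ode}
z_t=-iU(-t)G\big(U(t)z\big),\qquad z(0)=w_0.
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be a solution and $w=u-\phi$. Integrating in time in Definition \ref{def:sol}, we get the equality of tempered distributions
\[
w(t)=w_0-i\int_0^t\big(\Hg u(s)-F(u(s))\big)\,ds.
\]
The integrand is continuous in $H^{-1}$, so $w\in C^1(I,H^{-1})$. We also know that $w_x\in C(I,L^2)$. Thus $(1-\partial_{xx})w\in C(I,H^{-1})$, that is, $w\in C(I,H^1)$. Using $\Hg\phi=\omega w_0$, we conclude that
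\begin{equation}\label{eq:w}
w\in Y(I),\qquad iw_t=\Hg w+G(w),\qquad w(0)=w_0.
\end{equation}
Conversely, if \eqref{eq:w} holds, then $u=\phi+w$ is continuous for $d_\infty$ by Lemma \ref{lem:nonlin}(i) and satisfies $iu_t=\Hg u-F(u)$, so it is a solution.

By Lemma \ref{lem:linear}(iii), \eqref{eq:w} holds exactly when $z=U(-t)w$ belongs to $Y(I)$ and solves \eqref{eq:ode}. The right-hand side of \eqref{eq:ode} is then continuous in $H^1$, so $z\in C^1(I,H^1)$.
\end{proof}

The vector field in \eqref{eq:ode} is continuous on $\R\times H^1$. On each ball of $H^1$ it is bounded and Lipschitz in $z$, uniformly in $t$. By the Cauchy-Lipschitz theorem in Banach spaces, \eqref{eq:ode} has a unique maximal solution, and $\nr{z(t)}_{H^1}\to+\infty$ at any finite endpoint of its interval of definition $I$. Hence \eqref{eq:gp} has a unique maximal solution $u=\phi+w$ with datum $u_0$, and
\begin{equation}\label{eq:duhamel}
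w(t)=U(t)w_0-i\int_0^tU(t-s)\big(\omega w_0-F(u(s))\big)\,ds,\qquad t\in I.
\end{equation}

\subsection{Conservation of Energy and Global Existence}

\begin{proof}[Proof of Theorem \ref{th:cauchy}, Conservation of Energy]
Write $g(t)=G(w(t))\in H^1$. Since $q(\phi,w)=\innp{w}{\omega w_0}$, we have
\[
E_\g(u(t))=\tfrac12q(\phi,\phi)+\tfrac12q(w,w)+P(t),\qquad
P=\innp w{\omega w_0}+\frac14\int_\R(1-|u|^2)^2\,dx.
\]
The group $U$ preserves $q$ and $z$ is $C^1$ in $H^1$, so by \eqref{eq:ode}
\begin{equation}\label{eq:kinetic}
\frac12\frac d{dt}q(w,w)=\frac12\frac d{dt}q(z,z)=q(z,z_t)=-q(w,ig).
\end{equation}
For $P$, factoring a difference of squares twice gives
\[
P(s)-P(t)=\innp{w(s)-w(t)}{\ \omega w_0-\tfrac14\big(2-|u(s)|^2-|u(t)|^2\big)\big(u(s)+u(t)\big)}.
\]
As $s\to t$, the second entry tends to $g(t)$ in $H^1$ by Lemma \ref{lem:nonlin}(ii) and the continuity of the product $X\times H^1\to H^1$. The first entry, divided by $s-t$, tends to $w_t(t)$ in $H^{-1}$. So $P$ is differentiable. By \eqref{eq:w} and $\innp{ig}g=0$,
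\begin{equation}\label{eq:potential}
\frac{dP}{dt}=\innp{w_t}g=\innp{-i\Hg w-ig}g=q(w,ig).
\end{equation}
The right-hand sides of \eqref{eq:kinetic} and \eqref{eq:potential} cancel, and $E_\g(u(t))$ is constant on $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cauchy}, Global Existence and Lipschitz Dependence]
Let $u_0\in\Ec_R$. Conservation of energy and \eqref{eq:compare} give $E_0(u(t))\leq3R^2+C$ on $I$. Then $\nr{F(u(t))}_{H^1}\leq C_R$ by Lemma \ref{lem:nonlin}(ii), while $\nr{w_0}_{H^1}\leq C_R$ by Lemmas \ref{lem:point} and \ref{lem:background}. Thus \eqref{eq:duhamel} yields
\begin{equation}\label{eq:growth}
\nr{w(t)}_{H^1}\leq C_R(1+|t|).
\end{equation}
The same bound holds for $z$, and therefore $I=\R$.

Let $\tilde u_0\in\Ec_R$ be a second datum, with associated functions $\tilde w_0$, $\tilde w$, $\tilde u$. Put $D(t)=d_\infty(u(t),\tilde u(t))$. In what follows $|t|\leq T$, and constants depend on $R$ and $T$. Lemma \ref{lem:background} gives $\nr{w_0-\tilde w_0}_{H^1}\leq CD(0)$. In view of \eqref{eq:growth}, Lemma \ref{lem:nonlin}(i) applies to $u=u_0+(w-w_0)$ and $\tilde u=\tilde u_0+(\tilde w-\tilde w_0)$. Combining it with \eqref{eq:duhamel} and Lemma \ref{lem:nonlin}(ii), we find
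\[
D(t)\leq CD(0)+C\nr{w(t)-\tilde w(t)}_{H^1}\leq CD(0)+C\left|\int_0^tD(s)\,ds\right|.
\]
Gr\"onwall's lemma gives (ii) and completes the proof.
\end{proof}

\section{Variational Characterization of the Black Solitons}\label{sec:variational}

Let $\g\neq0$. The function $\beta$ belongs to $\Ec$ and lies between two positive constants. For $x\neq0$ it satisfies $\beta'=\sign(x)(1-\beta^2)/\sqrt2$, hence $-\beta''=F(\beta)$. Its logarithmic derivative is
\[
p(x)=\frac{\beta'(x)}{\beta(x)}=\frac{\sqrt2\,\sign(\g x)}{\sinh\big(\sqrt2(|x|+|c_\g|)\big)}.
\]
By the choice of $c_\g$ we have $p(0^\pm)=\pm\g/2$, so $\Hg\beta=F(\beta)$ on the whole line. Moreover $p$ decays exponentially. Since $|f(x)|\leq|f(0)|+|x|^{1/2}\nr{f'}_{L^2}$, it follows that
\begin{equation}\label{eq:weight}
\nr{pf}_{L^2}\leq C\big(|f(0)|+\nr{f'}_{L^2}\big),\qquad f\in X.
\end{equation}
In our setting the identity of \cite{LM99} takes the following form.

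\begin{lemma}[Splitting of the Energy]\label{lem:split}
For every $u\in\Ec$,
\begin{equation}\label{eq:split}
E_\g(u)-E_\g(\beta)=\frac12\nr{u'-pu}_{L^2}^2+\frac14\nr{|u|^2-\beta^2}_{L^2}^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $\sigma=|u|^2-\beta^2$. Then $\sigma\in H^1$ by Lemma \ref{lem:nonlin}(ii), and $\sigma/\beta\in H^1$ because $1/\beta\in X$. Expanding the squares shows that
\begin{align*}
|u'|^2-\beta'^2&=|u'-pu|^2+\beta'(\sigma/\beta)',\\
(1-|u|^2)^2-(1-\beta^2)^2&=\sigma^2-2(1-\beta^2)\sigma.
\end{align*}
The two sides of \eqref{eq:split} therefore differ by one half of
\[
\int_\R\beta'(\sigma/\beta)'\,dx+\g\sigma(0)-\int_\R(1-\beta^2)\sigma\,dx=\innp{\Hg\beta-F(\beta)}{\sigma/\beta}=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:min}]
Put $\Delta=E_\g(u)-E_\g(\beta)$. For any $\theta\in\R$, the function $f=u-e^{i\theta}\beta$ satisfies $u'-pu=f'-pf$. By \eqref{eq:split} and \eqref{eq:weight} we get $\Delta\leq Cd_0(u,e^{i\theta}\beta)^2$, which is the upper bound in \eqref{eq:two-sided}.

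For the lower bound, let $v=u/\beta$. Then $u'-pu=\beta v'$ and $|u|^2-\beta^2=\beta^2(|v|^2-1)$, so \eqref{eq:split} shows that $v\in\Ec$ and $E_0(v)\leq C\Delta$. Choose $\theta$ with $v(0)=e^{i\theta}|v(0)|$, and now let $f=v-e^{i\theta}$. By \eqref{eq:point},
\[
|f(0)|^2+\nr{f'}_{L^2}^2=\big(|v(0)|-1\big)^2+\nr{v'}_{L^2}^2\leq C\Delta.
\]
We have $u-e^{i\theta}\beta=\beta f$ and $(\beta f)'=\beta(f'+pf)$. By \eqref{eq:weight}, the first two terms of $d_0(u,e^{i\theta}\beta)$ are at most $C\Delta^{1/2}$. By \eqref{eq:split}, so is the third.

Finally $\Gc$ is compact for $d_0$, so $\Delta=0$ exactly when $u\in\Gc$.
\end{proof}

\section{Stability and Instability of the Black Solitons}\label{sec:stability}

\subsection{Stability of the Minimizers}

\begin{proof}[Proof of Theorem \ref{th:stab}(i)]
By \eqref{eq:two-sided} and conservation of energy, for all $t\in\R$,
\[
d_0(u(t),\Gc)^2\leq C\big(E_\g(u_0)-E_\g(\beta)\big)\leq C^2d_0(u_0,\Gc)^2.\qedhere
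\]
\end{proof}

\subsection{Instability of the Kink}

Let $S=1-\kappa^2$, so that $\sqrt2\kappa'=S$ and $S'=-\sqrt2\kappa S$. Away from the origin, \eqref{eq:L} becomes, for real $a$ and $b$,
\begin{equation}\label{eq:Lpm}
L(a+ib)=-L_-b+iL_+a,\qquad L_-=-\partial_{xx}-S,\quad L_+=-\partial_{xx}+2-3S.
\end{equation}
We first verify the classical modes of these differential expressions.

\begin{lemma}[Explicit Modes]\label{lem:modes}
For $\mu\in\R$, the function $f_\mu(x)=e^{-\mu x}(\mu+\sqrt2\kappa(x))$ satisfies
\[
L_-f_\mu=\mu f_\mu',\qquad L_+f_\mu'=-\mu(2-\mu^2)f_\mu,
\]
and $f_\mu(0)=\mu$, $f_\mu'(0)=1-\mu^2$, $f_\mu''(0)=-\mu(2-\mu^2)$.
\end{lemma}

\begin{proof}
Write $f=f_\mu$ and $k=\mu+\sqrt2\kappa$. Successive differentiations give
\[
f'=Se^{-\mu x}-\mu f,\qquad f''=-Sf-\mu f',\qquad f'''=Skf+(\mu^2-S)f'.
\]
The first two formulas yield the identity for $L_-$ and the values at $0$. Next,
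\[
kf+2f'=e^{-\mu x}(k^2-2\mu k+2S)=(2-\mu^2)e^{-\mu x},
\]
and therefore
\[
L_+f'=(2-\mu^2)f'-S(kf+2f')=(2-\mu^2)(f'-Se^{-\mu x})=-\mu(2-\mu^2)f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stab}(ii)]
As $\alpha$ goes from $0$ to $\pi/4$, the left-hand side of \eqref{eq:alpha} increases from $0$. Since $\g>0$, the right-hand side decreases from a positive value to $0$. So there is exactly one root $\alpha\in(0,\pi/4)$. Set
\[
\mu=\sqrt2\sin\alpha,\qquad\nu=\sqrt2\cos\alpha,\qquad\lambda=\mu\nu=\sin2\alpha>0.
\]
Since $\mu^2+\nu^2=2$, Lemma \ref{lem:modes} and \eqref{eq:Lpm} show that
\[
\eta_1=f_\mu'+i\nu f_\mu\qquad\text{and}\qquad\eta_2=f_\nu'+i\mu f_\nu
\]
solve $L\eta_j=-\lambda\eta_j$ on $(0,+\infty)$. They decay exponentially there, as do their derivatives. The same lemma gives
\[
\eta_1(0)=e^{2i\alpha},\quad\eta_1'(0)=i\nu\,\eta_1(0),\qquad
\eta_2(0)=-e^{-2i\alpha},\quad\eta_2'(0)=i\mu\,\eta_2(0).
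\]
Define
\[
\eta(x)=c_1\eta_1(|x|)+c_2\eta_2(|x|),\qquad c_1=|\g-2i\mu|,\quad c_2=|\g-2i\nu|.
\]
The coefficients are real and $S$ is even, so $L\eta=-\lambda\eta$ on $\R\setminus\{0\}$. At the origin,
\[
\g\eta(0)-\big(\eta'(0^+)-\eta'(0^-)\big)=c_1(\g-2i\nu)e^{2i\alpha}-c_2(\g-2i\mu)e^{-2i\alpha}.
\]
The two terms on the right have the same modulus. Their arguments are $2\alpha-\arctan(2\nu/\g)$ and $-2\alpha-\arctan(2\mu/\g)$, which agree by \eqref{eq:alpha}. Hence $\eta\in D(\Hg)$. As $\Im\eta(0)=(c_1+c_2)\lambda\neq0$, the function $\eta$ is an eigenfunction of $L$ for the eigenvalue $-\lambda$, and $e^{\lambda t}\eta$ is a growing solution of the linearized equation.
\end{proof}

\begin{remark}
Taking tangents in \eqref{eq:alpha} gives
\[
2\g(1-2\lambda^2)=\lambda(4\lambda+\g^2)\sqrt{2+2\lambda}.
\]
In particular $\lambda^2\sim\g/(2\sqrt2)$ as $\g\to0^+$, in agreement with the formal expansion in \cite[formula (44)]{TNY}.
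\end{remark}

\end{document}
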